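\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Continuation criteria for the Landau equation]{Prodi--Serrin and unweighted continuation criteria for the inhomogeneous Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two continuation criteria for the inhomogeneous Landau equation with soft potentials, $-3\le\gamma<0$. Neither assumes a bound on the mass, energy or entropy density. The first is the Prodi--Serrin condition $f\in L^q_tL^\infty_xL^{p,\infty}_v$ with $2/q+3/p=5+\gamma$, for all $p>1$ and $q<\infty$, with no velocity weight. Its endpoint $q=1$ contains the Landau criteria of Golding--Henderson and Golding--Henderson--Silvestre. For the Coulomb potential, it shows that every $L^\infty_xL^p_v$ norm with $p>3/2$ is unbounded at a singularity. The second criterion shows that, on the whole space, a bounded solution cannot become singular if $\gamma<-1/3$, which is the energy-subcritical range. Both proofs use Serre's compensated integrability, which permits a De Giorgi iteration with no lower bound on the diffusion.
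\end{abstract}

\maketitle

\section{Introduction}

The Landau equation governs a gas, such as a plasma, in which grazing collisions dominate. For a phase space density $f(t,x,v)\ge0$, with $v\in\R^3$ and $x\in\Omega=\R^3$ or $\T^3$, it reads
\begin{equation}\label{eq:landau}
 \cT f:=(\partial_t+v\cdot\nabla_x)f=Q(f),\qquad
 Q(f)=\nabla_v\cdot(A\nabla_vf-bf)=A:D_v^2f+cf .
\end{equation}
The coefficients are $A=\mathsf a*f$, $b=\mathsf b*f$ and $c=-\nabla_v\cdot b$, where the convolutions are in $v$ and
\[
 \mathsf a(z)=|z|^{\gamma}\big(|z|^2\Id-z\otimes z\big),\qquad \mathsf b(z)=-2|z|^\gamma z .
\]
We take $-3\le\gamma<0$ throughout. Thus $c=2(3+\gamma)|\cdot|^\gamma*f$ if $\gamma>-3$, and $c=8\pi f$ in the Coulomb case $\gamma=-3$.

Spatially homogeneous solutions do not blow up \cite{GS}. For \eqref{eq:landau} the question is open, and much of the theory consists of continuation criteria. One line of work \cite{GIMV,CSS,HS,HST1,HST2} assumes pointwise bounds on hydrodynamic quantities. It yields continuation under bounded mass and energy densities when $\gamma>-2$. For $\gamma\le-2$, Snelson and Solomon \cite{SS} require uniform bounds on the mass density, on a velocity moment, and on $\|f\|_{L^p_v}$ for some $p>3/(5+\gamma)$. They ask for an inhomogeneous version of the weighted Prodi--Serrin criteria that Alonso, Bagland, Desvillettes and Lods \cite{ABDL} proved for the homogeneous equation.

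A second line of work makes no hydrodynamic assumption. For $\gamma=-3$, Golding and Henderson \cite{GH} showed that a solution continues past $T$ if $\int_0^T\|f\|_{L^\infty}\dd t<\infty$. With Silvestre \cite{GHS}, they extended this to all soft potentials, and to the Boltzmann equation, under the condition
\begin{equation}\label{eq:GHS}
 \int_0^T\|\br v^{3+\gamma}f(t)\|_{L^\infty_{x,v}}\dd t<\infty .
\end{equation}
To our knowledge this is the strongest criterion of its kind. It asks for pointwise control of $f$ and, unless $\gamma=-3$, for decay in $v$. We weaken each of these two requirements.

\subsection{Main results}

A \emph{Schwartz solution} on $[0,T)$ is a nonnegative solution $f\in C^\infty([0,T);\mathcal S(\Omega\times\R^3))$ of \eqref{eq:landau}. We always take $T<\infty$. For $1<p\le\infty$ we use the weak Lebesgue norm
\[
 \|g\|_{L^{p,\infty}}=\sup_{0<|E|<\infty}|E|^{\frac1p-1}\int_E|g|\ \le\ \|g\|_{L^p}.
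\]

\begin{theorem}\label{thm:serrin}
Let $f$ be a Schwartz solution on $[0,T)$, with $\Omega=\R^3$ or $\T^3$. Suppose that
\[
 \int_0^T\|f(t)\|^q_{L^\infty_xL^{p,\infty}_v}\dd t<\infty,\qquad\text{where}\quad
 \frac2q+\frac3p=5+\gamma,\quad 1<p\le\infty,\quad 1\le q<\infty .
\]
Then
\begin{equation}\label{eq:decay}
 \sup_{t<T}\|\br v^mf(t)\|_{L^\infty_{x,v}}<\infty\qquad\text{for every }m,
\end{equation}
and $f$ continues past $T$ as a classical solution.
\end{theorem}

Since $\br v^{-3-\gamma}\in L^{3/(3+\gamma),\infty}$, the case $q=1$ contains \eqref{eq:GHS}, and with it the criterion of \cite{GH}. For the Coulomb potential, a uniform bound on $\|f(t,x,\cdot)\|_{L^p}$ for a single $p>3/2$ is enough. The mass and moment bounds of \cite{SS} are not needed.

The second theorem lowers the weight in \eqref{eq:GHS}.

\begin{theorem}\label{thm:bounded}
Let $f$ be a Schwartz solution on $[0,T)$. Let $0\le k\le3+\gamma$, set
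\begin{equation}\label{eq:q}
 q=\frac{5-\gamma}{2k-1-3\gamma}\quad\text{if }\Omega=\R^3,\qquad
 q=\frac{2-\gamma}{2k-4-3\gamma}\quad\text{if }\Omega=\T^3,
\end{equation}
and assume that the denominator is positive. If $\int_0^T\|\br v^kf(t)\|_{L^\infty_{x,v}}^q\dd t<\infty$, then \eqref{eq:decay} holds and $f$ continues past $T$ as a classical solution.
\end{theorem}

With $k=0$, \emph{a bounded solution can be continued for every $\gamma<-1/3$ on $\R^3$, and for every $\gamma<-4/3$ on $\T^3$}. As far as we know, this was available only for $\gamma=-3$. The statement cannot extend to all potentials: for very hard potentials, with $\gamma>\sqrt3$, there are singular solutions that stay bounded \cite{BCGJVY}.

The theorems exclude two blow-up scenarios.

\begin{corollary}\label{cor}
Let $f$ be a Schwartz solution on $[0,T)$. It continues past $T$ in each of the following cases.
\begin{enumerate}[(a)]
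\item $\Omega=\R^3$, $\gamma<-1/3$, and
\[
 f=\frac{\bar\rho}{(2\pi\bar\theta)^{3/2}}\exp\Big(-\frac{|v-\bar u|^2}{2\bar\theta}\Big)+h,
\]
where $\bar\rho,\bar u,\bar\theta$ are functions of $(t,x)$ with $0\le\bar\rho\le C\bar\theta^{3/2}$, and $h\in L^q_tL^\infty_{x,v}$ with $q=\frac{5-\gamma}{-1-3\gamma}$.
\item $\gamma=-3$ and
\[
 f=\frac1{T-t}\,g\Big(\frac x{\nu(t)},\frac v{(T-t)^\alpha}\Big)+h,
\]
where $\alpha>1/2$, $\nu>0$, $g\in L^\infty_xL^{p,\infty}_v$ for some $p\in(3/2,\infty)$, and $h\in L^q_tL^\infty_xL^{p,\infty}_v$ with $2/q+3/p=2$.
\end{enumerate}
\end{corollary}

The threshold $-1/3$ appears in \cite{GHS}, in an argument against radial, approximately self-similar hydrodynamic implosions. Part (a) needs neither symmetry nor self-similarity. Part (b) concerns the Type I rate, which the self-similar result of \cite{GH} does not reach, and it allows profiles that decay like an arbitrarily small power of $|v|$. Type I blow-up under other decay hypotheses is studied in \cite{BGS}.

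\begin{remark}
We do not prove the endpoints $q=\infty$. These include $L^\infty_{t,x}L^{3/2}_v$ for the Coulomb potential and bounded solutions for $\gamma=-1/3$. The exponents in Theorem \ref{thm:serrin}, and in Theorem \ref{thm:bounded} on $\R^3$, are critical for scaling (Section \ref{sec:implosions}). The exponent on $\T^3$ in \eqref{eq:q} is not, and we do not know whether it can be replaced by the one on $\R^3$.
\end{remark}

The proofs for $q>1$ have two main steps. The first concerns the global moments $M_m(t)=\iint\br v^mf\dd v\dd x$.

\begin{proposition}\label{prop:moments}
Under the hypotheses of either theorem, $\sup_{t<T}M_m(t)<\infty$ for every $m$.
\end{proposition}

The second, Proposition \ref{prop:local}, converts small mass in a region of phase space into a pointwise bound. It is a De Giorgi iteration, as in \cite{GIMV}, but here $A$ is bounded neither above nor below. Where the mass density is small, the collision terms are small. Where it is not small, it makes $A$ elliptic. Both steps gain integrability in $(t,x)$ from Serre's inequality for positive tensors \cite{Serre}, which needs no ellipticity.

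Serre applied his inequality to the Boltzmann equation, and it has been used to propagate moments for Vlasov--Poisson systems; see \cite{CY} and the references there. We also borrow truncation at a time-dependent level from \cite{GH}, the symmetrized weak form from \cite{Villani}, the $L^P$ estimate under a Prodi--Serrin condition from \cite{ABDL}, and the use of a barrier to bound the coefficients from \cite{SS,GHS}.

\subsection{Organization}
Section \ref{sec:implosions} discusses scaling and proves Corollary \ref{cor}. Section \ref{sec:continuation} deduces the theorems for $q>1$ from the two propositions. Section \ref{sec:coefficients} contains the auxiliary estimates, and Sections \ref{sec:moments} and \ref{sec:local} prove the propositions. Section \ref{sec:endpoint} treats $q=1$.

\subsection{Notation}
We write $\br v=(1+|v|^2)^{1/2}$, $z=v-w$, $f_*=f(w)$, and
\[
 \rho=\int f\dd v,\qquad a=|\cdot|^{\gamma+2}*f,\qquad\text{so that}\quad 0\le A\le a\Id .
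\]
Unlabeled derivatives are in $v$. For $0\le s<3$, a function $g\ge0$ on $\R^3$ is \emph{$(H,s)$-bounded} if $\int_Eg\le H|E|^{1-s/3}$ for all measurable $E$. We put $s=3/p$ for Theorem \ref{thm:serrin} and $s=0$ for Theorem \ref{thm:bounded}, and define the continuous function
\[
 G(t)=1+\|f(t)\|_{L^\infty_xL^{3/s,\infty}_v}.
\]
Then $f(t,x,\cdot)$ is $(G(t),s)$-bounded. In both theorems $G\in L^q(0,T)$ and $s<\min\{3,5+\gamma\}$. In local arguments on $\T^3$, we extend $f$ periodically to $x\in\R^3$.

\section{Scaling and Implosions}\label{sec:implosions}

Equation \eqref{eq:landau} is invariant under
\[
 f\mapsto\lambda^{-1}\mu^{-3-\gamma}f\Big(\frac t\lambda,\frac x{\lambda\mu},\frac v\mu\Big),\qquad\lambda,\mu>0 .
\]
The norm in Theorem \ref{thm:serrin} is invariant when $\lambda=\mu^2$, which is the scaling that preserves the size of $A$. The total energy is invariant when $\lambda^2\mu^{5-\gamma}=1$. This second scaling preserves $\||v|^kf\|_{L^q_tL^\infty_{x,v}}$ exactly when $q$ is the first exponent in \eqref{eq:q}.

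\begin{proof}[Proof of Corollary \ref{cor}]
In (a) the Maxwellian is bounded, so Theorem \ref{thm:bounded} applies with $k=0$. In (b) the first term has $L^\infty_xL^{p,\infty}_v$ norm $O((T-t)^{-1+3\alpha/p})$. Since $q(1-3\alpha/p)<q(1-3/(2p))=1$, Theorem \ref{thm:serrin} applies.
\end{proof}

As observed in \cite{GH}, the condition $\bar\rho\le C\bar\theta^{3/2}$ is a one-sided bound on the specific entropy, which the Euler equations of a monatomic gas propagate. Part (a) therefore applies to every Euler implosion that satisfies it initially.

\section{The Continuation Criteria: Theorems \ref{thm:serrin} and \ref{thm:bounded}}\label{sec:continuation}

We use two results of Henderson, Snelson and Tarfulea. The first is \cite[Theorem 1.3]{HST1}, in the form given in \cite[Lemma 2.5]{HST2}. The second is \cite[Theorem 1.3]{HST2}.

\begin{theorem}\label{thm:HST}
Let $f\not\equiv0$ be a Schwartz solution on $[0,T)$.
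\begin{enumerate}[(a)]
\item $f(t,x,v)>0$ whenever $t>0$.
\item If $f$ and $\int\br v^2f\dd v$ are bounded for $t<T$, then $f$ continues past $T$ as a classical solution.
\end{enumerate}
\end{theorem}

Hence it suffices to prove \eqref{eq:decay}, and we may assume $f\not\equiv0$. The following local estimate is proved in Section \ref{sec:local}.

\begin{proposition}\label{prop:local}
Let $f$ be a Schwartz solution on $[0,T)$. Assume that $0\le s<\min\{3,5+\gamma\}$, that $G\in L^q(0,T)$ for some $q>1$, and that $\sup_{t<T}M_m<\infty$ for all $m$. Then there is $N$ with the following property. Take any $x_0,v_0\in\R^3$, $K\ge\max\{2,\br{v_0}\}$ and $\ell\in[1/K,K]$, and set
\[
 \zeta(t,x,v)=\big(|x-x_0-tv|^2+|v-v_0|^2\big)^{1/2}.
\]
Suppose that
\begin{enumerate}[(i)]
\item $f(0,\cdot,\cdot)\le\ell$ where $\zeta<2$;
\item $\iint f\one_{\{f>\ell,\ \zeta<2\}}\dd v\dd x\le K^{-N}$ for all $t<T$;
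\item if $\gamma=-3$, then either $16\pi e^T\ell\le1$, or $\rho\ge1/K$ on $\{\zeta<2\}$.
\end{enumerate}
Then $f\le2e^T\ell$ on $\{\zeta<1\}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:serrin} and \ref{thm:bounded} for $q>1$]
By Proposition \ref{prop:moments}, we may use Proposition \ref{prop:local}. Constants in this proof may depend on $f$ but not on $t<T$.

\smallskip\noindent\textbf{Step 1: Far regions.}
Fix $m\ge1$ and take $K=1/\ell=\br{v_0}^m$. For large $|v_0|$ and any $x_0$, condition (i) follows from the decay of $f(0)$, condition (ii) follows from the bound on $M_{mN+1}$, and (iii) is clear. Evaluating at $(t,x_0+tv_0,v_0)$, we find $R_m$ such that
\begin{equation}\label{eq:tail}
 f(t,x,v)\le2e^T\br v^{-m}\qquad\text{for }|v|\ge R_m .
\end{equation}
In particular $f\le1$ for $|v|\ge R$, for some $R$.

If $\Omega=\R^3$, the quantity $\iint|x-tv|^2f$ is conserved, so the mass in $\{\zeta<2\}$ is $O(|x_0|^{-2})$. Take $|v_0|\le R$, $\ell=(16\pi e^T)^{-1}$ and $K=\max\{\br R,1/\ell\}$. Then (i)--(iii) hold for large $|x_0|$. Thus, for either domain, there is a compact set $\mathcal K\subset\Omega\times\R^3$ outside of which $f\le1$ for all $t<T$.

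By \eqref{eq:tail}, it remains to show that $f$ is bounded. Note that \eqref{eq:tail} and Lemma \ref{lem:kernel} below give
\begin{equation}\label{eq:aG}
 \int\br v^2f\dd v\lesssim G(t),\qquad a\lesssim G(t)\br v^{(\gamma+2)_+}.
\end{equation}
For Theorem \ref{thm:bounded} we have $c\lesssim\|f\|_{L^\infty}+\rho\lesssim G$, and the maximum principle finishes the proof. From now on we consider Theorem \ref{thm:serrin}.

\smallskip\noindent\textbf{Step 2: Lower bounds.}
Let $t_0=T/2$, $\xi=|x-tv|^2+|v|^2$ and $\alpha=(\gamma+2)_+/2<1$. By \eqref{eq:aG}, there is $C_1$ such that $A:D^2\xi<C_1L^\alpha G$ on $\{\xi\le L\}$ for every $L\ge1$. Since $\cT\xi=0$, the function
\[
 \underline f=\delta\Big(L-\xi-C_1L^\alpha\int_{t_0}^tG\Big),\qquad\delta>0,
\]
satisfies $\cT\underline f<A:D^2\underline f$ there, whereas $\cT f\ge A:D^2f$. We have $\underline f\le0$ on $\{\xi=L\}$. By Theorem \ref{thm:HST}(a), $\underline f(t_0)\le f(t_0)$ on $\{\xi\le L\}$ if $\delta=\delta(L)$ is small. So $f\ge\underline f$ by comparison. For large $L$, this gives $f\ge\delta L/4$ on $\{\xi\le L/2\}$. Consequently $f$, $\rho$ and the least eigenvalue of $A$ have positive lower bounds on each bounded set of $(x,v)$, uniformly for $t\in[t_0,T)$.

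\smallskip\noindent\textbf{Step 3: Integrability.}
The function $g=(f-1)_+$ is supported in $\mathcal K$. For $P\ge2$,
\begin{equation}\label{eq:LP}
 \frac1P\frac{\dd}{\dd t}\iint g^P+\frac{4(P-1)}{P^2}\iint A\nabla g^{P/2}\cdot\nabla g^{P/2}
 =\iint c\Big(\frac{P-1}Pg^P+g^{P-1}\Big)\le\iint c\,(2g^P+\one_{\mathcal K}).
\end{equation}
Define $n>3/2$ by $3/n=s-3-\gamma=2-2/q$. Then $\|c\|_{L^{n,\infty}_v}\lesssim G$. This is immediate if $\gamma=-3$, and otherwise it is the Hardy--Littlewood--Sobolev inequality in weak spaces. Hence
\[
 \iint_{\mathcal K}c\lesssim G,\qquad \|(c-M)_+\|_{L^{3/2}_v}^{3/2}\lesssim G^nM^{3/2-n}\quad(M>0).
\]
As $q(n-3/2)=n$, the last norm is at most $\eps$ when $M=C_\eps G^q$. Sobolev's inequality gives
\[
 \int c\,g^P\dd v\le C\eps\int|\nabla g^{P/2}|^2\dd v+C_\eps G^q\int g^P\dd v .
\]
By Step 2, the gradient term can be absorbed in \eqref{eq:LP} for $t\ge t_0$. Gr\"onwall's inequality then gives $\sup_{t<T}\iint g^P<\infty$ for every finite $P$.

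\smallskip\noindent\textbf{Step 4: Boundedness.}
Apply Proposition \ref{prop:local} with initial time $t_0$ and $\ell=K$. Let $(x_0,v_0)$ range over a bounded set whose free trajectories cover $[t_0,T)\times\mathcal K$. For large $K$, condition (i) holds because $f(t_0)$ is bounded, and (iii) holds by Step 2. Step 3 gives $\iint f\one_{\{f>K\}}\lesssim_PK^{1-P}$, and (ii) follows on taking $P>N+1$. Thus $f$ is bounded.
\end{proof}

\section{Coefficient Bounds and Dispersion}\label{sec:coefficients}

\begin{lemma}\label{lem:kernel}
If $g$ is $(H,s)$-bounded and $r>0$, then
\begin{align*}
 \int_{|z|<r}|z|^\alpha g(v-z)\dd z&\lesssim Hr^{3+\alpha-s}\qquad\text{if }3+\alpha>s,\\
 \int_{|z|>r}|z|^\alpha g(v-z)\dd z&\lesssim Hr^{3+\alpha-s}\qquad\text{if }3+\alpha<s .
\end{align*}
\end{lemma}

\begin{proof}
The shell $|z|\approx2^jr$ contributes $O(H(2^jr)^{3+\alpha-s})$. Sum over $j$.
\end{proof}

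\begin{lemma}\label{lem:elliptic}
Let $0<\delta\le1\le\Phi$. Suppose that $f(t,x,\cdot)$ is $(\Phi,s)$-bounded, that $\int\br w^4f_*\le\Phi$, and that $\int\br w^2f_*\ge\delta$. Then $A(t,x,v)\ge C^{-1}\big(\delta/(\Phi\br v)\big)^C\Id$, with $C=C(\gamma,s)$.
\end{lemma}

\begin{proof}
Let $R^2=2\Phi/\delta$. Then $\int_{\br w>R}\br w^2f_*\le\delta/2$, so $B_R$ carries mass at least $m_0=\delta/(2R^2)$. For a unit vector $\sigma$, the tube $\{w\in B_R:|z\times\sigma|<\eta\}$ has volume at most $2\pi\eta^2R$. Define $\eta$ by $\Phi(2\pi\eta^2R)^{1-s/3}=m_0/2$, so that the tube carries mass at most $m_0/2$. Since $\sigma\cdot\mathsf a(z)\sigma=|z|^\gamma|z\times\sigma|^2$, we obtain $\sigma\cdot A\sigma\ge\frac12m_0\eta^2(R+|v|)^\gamma$.
\end{proof}

Serre's theorem \cite[Theorem 2.3]{Serre} implies the following. Let $S$ be a bounded, compactly supported field of symmetric nonnegative $4\times4$ matrices on $\R^4$, whose row-wise divergence is a finite measure. Then
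\begin{equation}\label{eq:serre}
 \int_{\R^4}(\det S)^{1/3}\lesssim\|\operatorname{Div}S\|_{\mathcal M}^{4/3}.
\end{equation}
We use it in the next form.

\begin{lemma}\label{lem:dispersion}
Let $J$ be a compact interval. Let $u\ge0$ be Lipschitz and compactly supported in $J\times\R^3\times\overline{B_R}$. Suppose that $0\le g\le u$ and that $g(t,x,\cdot)$ is $(H(t,x),s)$-bounded. Then $\rho_g=\int g\dd v$ satisfies
\[
 \int_J\!\int\rho_g^{4/3}\Big(\frac{\rho_g}H\Big)^{\frac2{3-s}}\dd x\dd t
 \lesssim_sR\left(\sup_J\iint u+\int_J\!\int\Big|\int(1,v/R)\,\cT u\dd v\Big|\dd x\dd t\right)^{4/3}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:serre} to $S=\one_J\int(1,v/R)\otimes(1,v/R)\,u\dd v$ in the variables $(Rt,x)$. The mass of $\operatorname{Div}S$ is bounded by a multiple of the bracket above, whose first term accounts for the endpoints of $J$.

Where $\rho_g>0$, we have $\det S\ge R^{-6}\rho_g^4\det V$, with $V$ the covariance matrix of $g/\rho_g$. By Chebyshev's inequality, half of the mass of $g$ lies in an ellipsoid of volume $C(\det V)^{1/2}$. Hence $\rho_g\lesssim H(\det V)^{(3-s)/6}$. Combining these facts proves the lemma.
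\end{proof}

\section{Propagation of Moments: Proposition \ref{prop:moments}}\label{sec:moments}

Integration by parts and symmetrization give $\int Q(f)\phi\dd v=\iint ff_*\mathcal W_\phi\dd v\dd w$, where
\[
 \mathcal W_\phi=\tfrac12\mathsf a(z):\big(D^2\phi(v)+D^2\phi(w)\big)+\mathsf b(z)\cdot\big(\nabla\phi(v)-\nabla\phi(w)\big).
\]
This kernel vanishes when $v,w\notin\supp\phi$, and
\begin{equation}\label{eq:W}
 |\mathcal W_\phi|\lesssim|z|^{\gamma+2}\sup_{[v,w]}|D^2\phi| .
\end{equation}
Fix $m\ge4$. Constants in this section may depend on $m$, on $T$ and on the conserved quantity $M_2$.

\subsection{The Prodi--Serrin Case}
Here $5+\gamma-s=2/q\in(0,2]$. By symmetry, \eqref{eq:W} and Lemma \ref{lem:kernel},
\[
 M_m'\lesssim\iint\br v^{m-2}f\int_{|w|\le|v|}|z|^{\gamma+2}f_*\dd w\dd v\dd x\lesssim G\,M_m .
\]
Gr\"onwall's inequality gives the result. This also covers $k=3+\gamma$ in Theorem \ref{thm:bounded}.

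\subsection{The Case of Theorem \ref{thm:bounded}}
Assume $k<3+\gamma$ and let $F(t)=1+\|\br v^kf(t)\|_{L^\infty}$. Put $n=8$ if $\Omega=\R^3$ and $n=5$ if $\Omega=\T^3$. Then \eqref{eq:q} and the positivity of its denominator say that
\begin{equation}\label{eq:tau}
 \tau:=\frac{3(3+\gamma-k)}{n-k}\in(0,1),\qquad q(1-\tau)+\frac\tau3=1 .
\end{equation}

\smallskip\noindent\textbf{Step 1: Only comparable velocities increase $M_m$.}
For $\phi=\br v^m$, the usual Povzner computation gives
\begin{align*}
 \mathsf a(z):D^2\phi(v)+2\mathsf b(z)\cdot\nabla\phi(v)
 &=m|z|^\gamma\br v^{m-2}\Big(2|w|^2-2|v|^2+(m-2)\frac{|v\times w|^2}{\br v^2}\Big)\\
 &\le m|z|^\gamma\br v^{m-2}\big(m\br w^2-2\br v^2\big).
\end{align*}
Let $\delta=(2m)^{-1/2}$. Symmetrizing, we find $\mathcal W_\phi\le-\frac m8|z|^{\gamma+2}\br v^{m-2}$ when $\br w\le\delta\br v$. Fix $t_1<T$ and let
\[
 \mathcal I=\int_0^{t_1}\!\!\int\!\!\iint_{|w|\le|v|}ff_*|z|^{\gamma+2}\br v^{m-2}\dd w\dd v\dd x\dd t<\infty .
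\]
Let $\mathcal J$ be the same integral restricted to $\br w\ge\delta\br v$. With \eqref{eq:W}, we obtain
\begin{equation}\label{eq:povzner}
 M_m(t_1)+\mathcal I\le M_m(0)+C\mathcal J .
\end{equation}

\smallskip\noindent\textbf{Step 2: Dispersion on dyadic shells.}
Let $R$ range over $1,2,4,\dots$. Set $\chi_R=\chi(\br v/R)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[\delta,2]$, and is supported in $[\delta/2,4]$. Define
\begin{gather*}
 \rho_R=\int f\chi_R\dd v,\qquad
 \sigma_R(t)=R^{-2}\iiint_{v\in\supp\chi_R}ff_*|z|^{\gamma+2}\dd w\dd v\dd x,\\
 N_R=\int\rho_R(0,x)\dd x+\int_0^{t_1}\sigma_R\dd t .
\end{gather*}
Since $\br v\approx R$ on $\supp\chi_R$,
\begin{equation}\label{eq:sumN}
 \sum_RR^mN_R\lesssim M_m(0)+\mathcal I .
\end{equation}
By \eqref{eq:W}, $\int|\int(1,v/4R)\chi_RQ(f)\dd v|\dd x\lesssim\sigma_R$. This and the conservation of energy give
\[
 \mu_R:=\sup_{t\le t_1}\int\rho_R\dd x\lesssim\min\{N_R,R^{-2}\}.
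\]
We claim that, with $H_R(t)=F(t)R^{-k}$,
\begin{equation}\label{eq:spacetime}
 \int_0^{t_1}\!\!\int H_R^{-2/3}\rho_R^2\dd x\dd t\lesssim R^{3-n/3}N_R .
\end{equation}
We may assume $\mu_R>0$. Apply Lemma \ref{lem:dispersion} with $s=0$, radius $4R$ and $g=u=f\chi_R\varphi(x)\lesssim H_R$, where $\varphi$ is a spatial cutoff. On $\R^3$, let $\varphi$ tend to $1$ and put $\tilde\sigma=\sigma_R$. On $\T^3$, fix $\varphi$ equal to $1$ on a period cell and put $\tilde\sigma=\sigma_R+R\mu_R$, to account for $v\cdot\nabla_x\varphi$. For every interval $J\subset[0,t_1]$, we get
\[
 \int_J\!\int H_R^{-2/3}\rho_R^2\lesssim R\Big(\mu_R+\int_J\tilde\sigma\Big)^{4/3}.
\]
Divide $[0,t_1]$ into at most $1+\mu_R^{-1}\int_0^{t_1}\tilde\sigma$ intervals on which $\int_J\tilde\sigma\le\mu_R$. Summing, the left side of \eqref{eq:spacetime} is at most
\[
 CR\mu_R^{1/3}\Big(\mu_R+\int_0^{t_1}\tilde\sigma\Big).
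\]
This is $O(R^{1/3}N_R)$ on $\R^3$ and $O(R^{4/3}N_R)$ on $\T^3$, which proves the claim.

\smallskip\noindent\textbf{Step 3: Conclusion.}
Let $\vartheta=\rho_R/(H_RR^3)\lesssim1$. For $v\in\supp\chi_R$,
\[
 R^{-2}\int|z|^{\gamma+2}f_*\chi_R(w)\dd w\lesssim H_RR^{3+\gamma}\vartheta^{\min\{1,(5+\gamma)/3\}}\lesssim FR^{3+\gamma-k}\vartheta^\tau .
\]
For $\gamma\ge-2$, the first bound uses $|z|\lesssim R$. For $\gamma<-2$, it follows by splitting at $|z|=(\rho_R/H_R)^{1/3}$, and the second bound holds because then $\tau\le3/5<(5+\gamma)/3$. By \eqref{eq:tau} and Young's inequality,
\[
 FR^{3+\gamma-k}\vartheta^\tau=(F^q)^{1-\tau}\big(R^{n/3-3}H_R^{-2/3}\rho_R\big)^\tau\le C_\eps F^q+\eps R^{n/3-3}H_R^{-2/3}\rho_R .
\]
Each pair $(v,w)$ that occurs in $\mathcal J$ satisfies $\chi_R(v)=\chi_R(w)=1$ for some $R$. So we multiply by $R^m\rho_R$, integrate and sum over $R$. Using \eqref{eq:spacetime} and \eqref{eq:sumN}, we find
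\[
 \mathcal J\le C_\eps\int_0^{t_1}F^qM_m\dd t+C\eps\big(M_m(0)+\mathcal I\big).
\]
For small $\eps$, \eqref{eq:povzner} becomes $M_m(t_1)\le2M_m(0)+C\int_0^{t_1}F^qM_m\dd t$. Gr\"onwall's inequality completes the proof. \qed

\section{The Local Estimate: Proposition \ref{prop:local}}\label{sec:local}

In this section, constants and exponents denoted by $C$ may depend on $\gamma,s,q,T$, on $\|G\|_{L^q}$ and on the bounds for the moments. They do not depend on $K,\ell,x_0,v_0$, or on the indices $j$ and $\kappa$ below. We argue on $[0,t_1]$ with $t_1<T$, and all bounds are uniform in $t_1$.

\subsection{The Size of the Coefficients}
Define functions of $(t,x)$ by
\[
 \varrho=\int\br w^2f_*\dd w,\qquad\Lambda=G+\int\br w^4f_*\dd w,\qquad\omega_\theta=\Lambda^{1-\theta}\varrho^\theta\quad(0<\theta<1).
\]
Then $\rho\le\varrho\le\omega_\theta\le\Lambda$ and $\Lambda\ge1$, and $\omega_\theta$ decreases with $\theta$.

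The ratio $B=\Lambda/G$ has moments of every order:
\begin{equation}\label{eq:B}
 \sup_{t<T}\int_\Omega B^P\rho\dd x<\infty\qquad\text{for every }P>0 .
\end{equation}
Indeed, $\Lambda\le C_0GR^7+R^{-7P}\int\br w^{4+7P}f_*$ for all $R\ge1$. If $B\ge2C_0$, choose $R^7=B/(2C_0)$. This gives $B^P\rho\le B^P\Lambda\lesssim_P\int\br w^{4+7P}f_*$. If $B<2C_0$, the same bound on $B^P\rho$ is trivial. Integrating in $x$ proves \eqref{eq:B}.

Fix $s'$ with $\max\{s,3+\gamma\}<s'<\min\{3,5+\gamma\}$, and put
\[
 \theta_0=\frac{s'-s}{3-s}\in(0,1),\qquad\mu=1-\frac{3+\gamma}{s'}\in(0,1].
\]
Note that $\mu<2/s'$. Interpolating between $\int_Ef\le G|E|^{1-s/3}$ and $\int_Ef\le\varrho$ shows that $f(t,x,\cdot)$ is $(\omega_{\theta_0},s')$-bounded.

\begin{lemma}\label{lem:size}
There is $\theta\in(0,1)$ such that the following holds with $\omega=\omega_\theta$. For $\kappa\ge1$, let $f_\kappa=\min\{f,2\kappa\ell e^t\}$. Then
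\[
 a\lesssim K^2\omega\quad\text{and}\quad|\cdot|^{\gamma+1}*f_\kappa\lesssim K^2\kappa^\mu\omega\qquad\text{for }|v-v_0|\le2 .
\]
If $\gamma>-3$, then also $|\cdot|^\gamma*f_\kappa\lesssim K\kappa^\mu\omega$ for all $v$.
\end{lemma}

\begin{proof}
Splitting at $|z|=1$ and using Lemma \ref{lem:kernel}, we get $a\lesssim\omega_{\theta_0}+\br v^2\varrho$. Let $L=2\kappa\ell e^t\lesssim\kappa K$. If $\gamma>-3$, then $\mu<1$, and Lemma \ref{lem:kernel} gives
\[
 |\cdot|^\gamma*f_\kappa\lesssim\inf_{r>0}\big(Lr^{3+\gamma}+\omega_{\theta_0}r^{3+\gamma-s'}\big)\lesssim L^\mu\omega_{\theta_0}^{1-\mu}\le L^\mu\omega_{\theta_0(1-\mu)} .
\]
The remaining bound follows from $|z|^{\gamma+1}\le|z|^\gamma+|z|^{\gamma+2}$. If $\gamma=-3$, then $\mu=1$ and $|\cdot|^{-2}*f_\kappa\lesssim L^{2/3}\rho^{1/3}\le L^{2/3}\omega_{1/3}$.
\end{proof}

\subsection{The Energy Inequality}
Let $h=e^{-t}f/\ell\le Kf$. For $j\ge0$, set
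\[
 \kappa_j=2-2^{-j},\qquad r_j=1+2^{-j},\qquad y_j(t,x)=\int h\one_{\{h>\kappa_j,\ \zeta<r_j\}}\dd v .
\]
Fix $j$. Let $0\le\chi\le1$ be a smooth function of $\zeta$ that equals $1$ for $\zeta\le r_{j+1}$ and $0$ for $\zeta\ge(r_j+r_{j+1})/2$. Put $\psi=\chi^2$. We have $\cT\psi=0$, and we may arrange that $|\nabla\chi|^2+|D^2\chi|\lesssim4^j$.

We truncate using the pairs
\[
 (\kappa,d)=(\kappa_j,2^{-j-1})\qquad\text{and}\qquad(\kappa,d)=(2^i,2^i),\quad i\ge1 .
\]
We call the first one the \emph{bottom pair}; for it, $\kappa+d=\kappa_{j+1}$. For each pair, let $\beta$ be the convex $C^{1,1}$ function that vanishes on $[0,\kappa]$ and has $\beta''=d^{-1}\one_{(\kappa,\kappa+d)}$. Then
\begin{equation}\label{eq:beta}
 0\le\beta'\le\one_{\{h>\kappa\}},\qquad0\le h\beta'-\beta\le(\kappa+d)\beta',\qquad0\le h-\beta\le\min\{h,2\kappa\}.
\end{equation}
Write $u=\beta(h)$ and $D_\kappa(t,x)=\int\psi\beta''(h)A\nabla h\cdot\nabla h\dd v$.

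\begin{lemma}\label{lem:energy}
Let $W=\omega$ for the bottom pair and $W=\Lambda$ for the other pairs. Then
\[
 \sup_t\iint\psi u\dd v\dd x+\iint D_\kappa\dd x\dd t+\iint\Big|\int(1,v/3K)\,\cT(\psi u)\dd v\Big|\dd x\dd t
 \lesssim8^jK^2\kappa^\mu\iint Wy_j\dd x\dd t .
\]
\end{lemma}

\begin{proof}
The chain rule gives
\[
 \cT u=\nabla\cdot(A\nabla u-bu)+Z-\beta''A\nabla h\cdot\nabla h,\qquad Z=c\,(h\beta'-\beta)-h\beta' .
\]
Let $\Psi=\psi$ or $\Psi=\psi v_i/3K$, so that $|\Psi|\le\psi$ and $|\nabla\Psi|+|D^2\Psi|\lesssim4^j$. Then
\begin{equation}\label{eq:identity}
 \int\cT(\Psi u)\dd v=\int u\,(A:D^2\Psi+2b\cdot\nabla\Psi)\dd v+\int\Psi\,(Z-\beta''A\nabla h\cdot\nabla h)\dd v .
\end{equation}
We claim that, at each $(t,x)$,
\begin{equation}\label{eq:claim}
 \Big|\int u\,(A:D^2\Psi+2b\cdot\nabla\Psi)\dd v\Big|+\int\psi Z_+\dd v\lesssim8^jK^2\kappa^\mu Wy_j .
\end{equation}
This implies the lemma. Indeed, $\psi u=0$ at $t=0$ by (i). Integrating \eqref{eq:identity} with $\Psi=\psi$ therefore bounds the first two terms in the lemma, and also $\iiint\psi Z_-$. Taking absolute values in \eqref{eq:identity} then bounds the third term.

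We now prove \eqref{eq:claim}. Let $E=\{v\in\supp\psi:h>\kappa\}$. Then $\kappa|E|\le y_j$ and $\int_Eu\le y_j$.

\emph{Diffusion.} By Lemma \ref{lem:size}, $|\int uA:D^2\Psi|\lesssim4^jK^2\omega y_j$.

\emph{Drift.} By \eqref{eq:beta}, $f=\ell e^tu+\tilde f$ with $0\le\tilde f\le f_\kappa$. By Lemma \ref{lem:size}, the part $\mathsf b*\tilde f$ of $b$ contributes $O(4^jK^2\kappa^\mu\omega y_j)$. Since $\mathsf b$ is odd, the other part contributes
\[
 \ell e^t\iint u(v)u(w)\,\mathsf b(z)\cdot\big(\nabla\Psi(v)-\nabla\Psi(w)\big)\dd v\dd w .
\]
The integrand vanishes unless $v$ or $w$ lies in $E$, and $\ell e^tu\le f$. So this term is at most $C4^j\int_Eua\lesssim4^jK^2\omega y_j$ in absolute value.

\emph{Reaction, $\gamma>-3$.} By \eqref{eq:beta},
\[
 \int\psi Z_+\dd v\lesssim\iint\kappa\one_E(v)f(w)|z|^\gamma\dd w\dd v .
\]
We split the $w$ integral into three parts.
\begin{itemize}
\item If $h(w)\le\kappa$, then $f(w)=f_\kappa(w)$. This part is $O(K\kappa^\mu\omega y_j)$ by Lemma \ref{lem:size}.
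\item If $h(w)>\kappa$ and $\zeta(w)<r_j$, we use $\kappa\one_E(v)f(w)\le f_\kappa(v)h(w)$. Integrating first in $v$ gives the same bound.
\item If $\zeta(w)\ge r_j$, then $|z|\gtrsim2^{-j}$. This part is $O(8^j\rho y_j)$.
\end{itemize}

\emph{Reaction, $\gamma=-3$.} Now $c=8\pi\ell e^th$, so \eqref{eq:beta} gives
\[
 Z\le\big(8\pi\ell e^T(\kappa+d)-1\big)h\beta' .
\]
Hence $\int\psi Z_+\lesssim K\kappa y_j\le K\kappa^\mu\Lambda y_j$, which suffices for all pairs but the bottom one. For the bottom pair, $\kappa+d\le2$, and (iii) gives either $Z\le0$ or $K\omega\ge K\rho\ge1$. In both cases $\int\psi Z_+\lesssim K^2\omega y_j$.
\end{proof}

\subsection{The Iteration}
Set
\[
 U_j=\sup_t\int y_j\dd x,\qquad X_j=\iint\Lambda^qy_j\dd x\dd t .
\]
We have $\Lambda=GB$ and $y_j\le K\rho$, and $y_j(t,\cdot)$ is supported in a ball of radius $2(1+T)$. So H\"older's inequality in $x$ and \eqref{eq:B} give
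\begin{equation}\label{eq:XU}
 X_j\lesssim_\eps KU_j^{1-\eps}\qquad\text{for every }\eps\in(0,1).
\end{equation}
For the bottom pair, $u\ge2^{-j-3}h$ on $\{h>\kappa_{j+1}\}$. Therefore Lemma \ref{lem:energy} yields
\begin{equation}\label{eq:Uomega}
 U_{j+1}\lesssim16^jK^2\iint\omega y_j\dd x\dd t .
\end{equation}

We now bound $\iint\omega y_{j+1}$ by a superlinear power of $X=X_j$. We will use that $y_{j+1}\le y_j$ and $\iint Wy_j\le X$. Take parameters $\Phi\ge1$ and $\delta,\varsigma\in(0,1]$, and cover the $(t,x)$ space by four regions.

\smallskip\noindent\textbf{Region 1: $\Lambda>\Phi$.}
Here $\omega\le\Phi^{1-q}\Lambda^q$, so the contribution is at most $\Phi^{1-q}X$.

\smallskip\noindent\textbf{Region 2: $\Lambda\le\Phi$ and $\varrho<\delta$.}
Here $\omega\le\Phi\delta^\theta$, so the contribution is at most $\Phi\delta^\theta X$.

\smallskip\noindent\textbf{Region 3: $\Lambda\le\Phi$ and $y_{j+1}>\varsigma$.}
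Apply Lemma \ref{lem:dispersion} to $\psi u$ for the bottom pair, with
\[
 R=3K,\qquad g=2^{-j-3}h\one_{\{h>\kappa_{j+1},\ \zeta<r_{j+1}\}},\qquad H=K\Lambda .
\]
By Lemma \ref{lem:energy},
\[
 \iint y_{j+1}^{4/3}\Big(\frac{y_{j+1}}{\Lambda}\Big)^{\frac2{3-s}}\dd x\dd t\le C^{j+1}K^CX^{4/3}.
\]
So this region contributes at most $C^{j+1}K^C(\Phi/\varsigma)^CX^{4/3}$.

\smallskip\noindent\textbf{Region 4: $\Lambda\le\Phi$, $\varrho\ge\delta$ and $y_{j+1}\le\varsigma$.}
By Lemma \ref{lem:elliptic}, $A\ge\lambda\Id$ on $B_2(v_0)$, where $\lambda=C^{-1}(\delta/K\Phi)^C\le1$. For each pair, let
\[
 E_\kappa=\{v:h>\kappa+d,\ \zeta<r_{j+1}\}.
\]
A dyadic decomposition in the values of $h$ gives $y_{j+1}\le4\sum_\kappa\kappa|E_\kappa|$.

Apply Sobolev's inequality in $v$ to $\chi\beta'(h)$, which equals $1$ on $E_\kappa$. Since $(\beta'')^2=\beta''/d$, we obtain
\[
 |E_\kappa|^{1/3}\lesssim(\lambda d)^{-1}D_\kappa+4^j\kappa^{-1}y_j .
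\]
As $\kappa/d\le2^{j+2}$, Lemma \ref{lem:energy} shows that
\begin{equation}\label{eq:capacity}
 \iint_{\text{Region 4}}\kappa|E_\kappa|^{1/3}\dd x\dd t\le C^{j+1}K^2\lambda^{-1}\kappa^\mu X .
\end{equation}
There are two further bounds on $|E_\kappa|$. First, $|E_\kappa|\le y_{j+1}\le\varsigma$. Second, $f$ is $(\Phi,s')$-bounded and exceeds $\kappa/K$ on $E_\kappa$, so $|E_\kappa|\le(K\Phi/\kappa)^{3/s'}$. Since $\mu<2/s'$, we can fix $\iota\in(0,2/3)$ with $(2-3\iota)/s'>\mu$. Then
\[
 |E_\kappa|^{2/3}\le\varsigma^\iota(K\Phi/\kappa)^{(2-3\iota)/s'} .
\]
Combined with \eqref{eq:capacity}, this gives a convergent series in $\kappa$. The region contributes at most $C^{j+1}K^C(\Phi/\delta)^C\varsigma^\iota X$.

\smallskip
Adding the four contributions, we have, for some $C_*\ge1$,
\[
 \iint\omega y_{j+1}\le C^{j+1}K^CX\Big[\Phi^{1-q}+\Phi\delta^\theta+(\Phi/\varsigma)^{C_*}X^{1/3}+(\Phi/\delta)^{C_*}\varsigma^\iota\Big].
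\]
If $0<X\le1$, choose $\varsigma=X^{\eps_1}$, $\delta=X^{\eps_2}$ and $\Phi=X^{-\eps_3}$, where
\[
 \eps_1=\frac1{12C_*},\qquad\eps_2=\frac{\iota\eps_1}{4C_*},\qquad\eps_3=\frac{\theta\eps_2}2 .
\]
Because $q>1$, each term in the bracket is then a positive power of $X$. Now use \eqref{eq:Uomega} at index $j+1$, followed by \eqref{eq:XU} with small $\eps$. We find $\eps_*>0$ such that
\[
 X_{j+2}\le C^{j+1}K^CX_j^{1+\eps_*}\qquad\text{whenever }X_j\le1 .
\]
By (ii) and \eqref{eq:XU}, $X_0\lesssim K^{(3-N)/2}$. Since $K\ge2$, the recursion forces $X_{2j}\to0$ if $N$ is large enough, independently of $K$. Hence $h\le2$ on $\{\zeta<1\}$, which proves Proposition \ref{prop:local}. \qed

\section{The Endpoint $q=1$}\label{sec:endpoint}

It remains to prove Theorem \ref{thm:serrin} when $s=3+\gamma$ and $G\in L^1(0,T)$. This includes the case $k=3+\gamma$ of Theorem \ref{thm:bounded}. We use a barrier whose steepness $N$ is chosen last.

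Fix $m>5$. Let $C_0=C_0(m,\gamma)$ be a large constant, and choose $t_0<T$ with $C_0\int_{t_0}^TG\le1$. For $N\ge2m$ and $t\in[t_0,T)$, set
\[
 \Gamma=C_0N\int_{t_0}^tG\in[0,N],\qquad R=e^{N+\Gamma},\qquad
 \bar f=e^\Gamma\Big(e^N\br{v/R}^{-N}+e^{-7N}\br{v/R}^{-m}\Big).
\]
For large $N$ we have $f(t_0)<\bar f(t_0)$. For $|v|\le e^N$, this holds because $\bar f(t_0)\ge(e/\sqrt2)^N$. For $|v|\ge e^N$, it holds because $f(t_0)\lesssim|v|^{-m-8}$.

Suppose that $f$ later reaches $\bar f$. By the rapid decay of $f$, there is a first contact point $(t,x,v)$, and $f\le\bar f$ everywhere at time $t$. We estimate the coefficients at this time, with constants independent of $N$, $t_0$ and $C_0$.

For $|w|\ge e^{16}R$, we have
\[
 f_*\le2e^{-6N}\br{w/R}^{-m}\le2R^{-3}\br{w/R}^{-m}.
\]
Use this for $|w|\ge e^{16}(R+|v|)$, and Lemma \ref{lem:kernel} for the remaining $w$. The result is
\[
 a\lesssim G\,(R^2+|v|^2).
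\]
Next, we show that $c\lesssim NG$. This is clear if $\gamma=-3$. Otherwise, each dyadic shell in $|z|$ contributes $O(G)$ to $c$. Since $f\lesssim e^{2N}$ and $\rho\lesssim e^{8N}$, the regions $|z|<e^{-CN}$ and $|z|>e^{CN}$ contribute $O(1)$ for a suitable $C=C(\gamma)$. Only $O(N)$ shells remain.

Finally, for $n\in\{m,N\}$, the function $\phi_n=\br{v/R}^{-n}$ satisfies
\begin{align*}
 \partial_t\phi_n&=n\Gamma'\frac{|v|^2}{R^2+|v|^2}\,\phi_n,\\
 A:D^2\phi_n&\le n(n+2)\frac{a|v|^2}{(R^2+|v|^2)^2}\,\phi_n\lesssim nNG\frac{|v|^2}{R^2+|v|^2}\,\phi_n .
\end{align*}
Since $\Gamma'=C_0NG$, a large choice of $C_0$ gives $\partial_t\bar f>A:D^2\bar f+c\bar f$. At the contact point, however,
\[
 \partial_t\bar f\le\cT f=A:D^2f+cf\le A:D^2\bar f+c\bar f .
\]
This contradiction shows that $f<\bar f\lesssim_N\br v^{-m}$ on $[t_0,T)$. So \eqref{eq:decay} holds, and Theorem \ref{thm:HST}(b) completes the proof. \qed

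\begin{thebibliography}{99}

\bibitem{ABDL} R.~Alonso, V.~Bagland, L.~Desvillettes, and B.~Lods. A priori estimates for solutions to Landau equation under Prodi--Serrin like criteria. arXiv:2306.15729.

\bibitem{BCGJVY} J.~Bedrossian, J.~Chen, M.~P. Gualdani, S.~Ji, V.~Vicol, and J.~Yang. Finite time singularities in the Landau equation with very hard potentials. arXiv:2602.05981.

\bibitem{BGS} J.~Bedrossian, M.~P. Gualdani, and S.~Snelson. Non-existence of some approximately self-similar singularities for the Landau, Vlasov--Poisson--Landau, and Boltzmann equations. \emph{Trans. Amer. Math. Soc.} 375, 2022.

\bibitem{CSS} S.~Cameron, L.~Silvestre, and S.~Snelson. Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials. \emph{Ann. Inst. H. Poincar\'e C} 35, 2018.

\bibitem{CY} J.~J. Chong and Z.~You. A gauge-covariant semiclassical limit from the magnetic Hartree--Fock equation to the magnetic Vlasov--Poisson equation. arXiv:2609.16511.

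\bibitem{GH} W.~Golding and C.~Henderson. On hydrodynamic implosions and the Landau--Coulomb equation. arXiv preprint, November 2025. Subsumed by \cite{GHS}.

\bibitem{GHS} W.~Golding, C.~Henderson, and L.~Silvestre. Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations. arXiv:2605.20426.

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, and A.~F. Vasseur. Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19, 2019.

\bibitem{GS} N.~Guillen and L.~Silvestre. The Landau equation does not blow up. \emph{Acta Math.} 234, 2025.

\bibitem{HS} C.~Henderson and S.~Snelson. $C^\infty$ smoothing for weak solutions of the inhomogeneous Landau equation. \emph{Arch. Ration. Mech. Anal.} 236, 2020.

\bibitem{HST1} C.~Henderson, S.~Snelson, and A.~Tarfulea. Local existence, lower mass bounds, and a new continuation criterion for the Landau equation. \emph{J. Differential Equations} 266, 2019. arXiv:1712.07111.

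\bibitem{HST2} C.~Henderson, S.~Snelson, and A.~Tarfulea. Local solutions of the Landau equation with rough, slowly decaying initial data. \emph{Ann. Inst. H. Poincar\'e C} 37, 2020. arXiv:1909.05914.

\bibitem{Serre} D.~Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e C} 35:1209--1234, 2018. arXiv:1705.00331.

\bibitem{SS} S.~Snelson and C.~Solomon. A continuation criterion for the Landau equation with very soft and Coulomb potentials. arXiv:2309.15690.

\bibitem{Villani} C.~Villani. On a new class of weak solutions to the spatially homogeneous Boltzmann and Landau equations. \emph{Arch. Ration. Mech. Anal.} 143, 1998.

\end{thebibliography}

\end{document}
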